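\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\proofpart}[2]{\smallskip\noindent{\it\underline{Part #1} $($\underline{#2}$)$.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}

\title[Minimizers of the periodic fractional perimeter]
{Drops, cylinders, and unduloids as minimizers\\ of the periodic fractional perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the type of the volume constrained minimizers of the periodic fractional
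$s$-perimeter in the plane, for every $s\in(0,1)$ and every area. They are arrays of
disjoint smooth drops below a critical area and straight strips above it, and both kinds
coexist at the critical area. This dichotomy had been conjectured. We show that it also
holds in $\R^n$ for $3\le n\le 8$ when $s$ is close to $1$, and that it fails for every
$n\ge10$ and every $s$. In all dimensions we prove that minimizers are smooth outside at
most one point per period, that for small volumes they are unique and agree with the
near-spheres of Cabr\'e, Fall, and Weth, and that they are straight cylinders above a
volume independent of $s$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $0<s<1$. The nonlocal mean curvature of a set $E\subset\R^n$ at
$x\in\partial E$ is
\[
H_s[E](x):=PV\int_{\R^n}dy\,\frac{\chi_{E^c}(y)-\chi_E(y)}{|x-y|^{n+s}}.
\]
Write $x=(x_1,x')\in\R\times\R^{n-1}$ and $\Omega:=\{-\pi<x_1<\pi\}$. On sets which are
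$2\pi$-periodic in $x_1$, $H_s$ is the first variation of the functional
\[
\PP_s[E]:=\int_{E\cap\Omega}dx\int_{\R^n\setminus E}\frac{dy}{|x-y|^{n+s}},
\]
introduced by D\'avila, del Pino, Dipierro, and Valdinoci \cite{DDDV}. Cabr\'e, Csat\'o,
and Mas \cite[Theorem 1.1]{CCM} proved that, for every $\mu>0$, $\PP_s$ has a minimizer
among periodic sets with $|E\cap\Omega|=\mu$. They also proved that, after a translation
and up to a null set, every minimizer is
\begin{equation}\label{normal}
E=\{|x'|<u(x_1)\},\quad\text{with $u\ge0$ even, $2\pi$-periodic, and nonincreasing in $(0,\pi)$.}
\end{equation}
We always take minimizers in this form, and we write $\PP_s(u):=\PP_s[E]$.

This paper is about which profiles $u$ actually occur. We say that \eqref{normal} is
\begin{itemize}
\item[---] a \emph{straight cylinder} (a \emph{strip} if $n=2$) when $u$ is constant;
\item[---] an \emph{unduloid} when $u$ is smooth and positive, with $u'<0$ in $(0,\pi)$;
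\item[---] an \emph{array of drops} when $E\cap\Omega$ is a $C^\infty$ domain, strictly
star-shaped with respect to the origin, whose closure lies in the ball $B_\pi$.
\end{itemize}
For the classical perimeter and $n\le8$, minimizers are balls for volumes below a critical
one and cylinders above it; see Pedrosa and Ritor\'e \cite{PR}. For $\PP_s$, it was
conjectured in \cite{CCM} that, at least in low dimensions, minimizers are the near-spheres
of \cite{CFW2} for small volumes and cylinders for large ones. Bruera \cite{Bruera}, in his
study of the planar problem, states the conjecture that these two kinds of sets account for
all volumes. Here round balls must be replaced by drops, since an array of round balls does
not have constant nonlocal mean curvature \cite{CFW2}. The plane is not a trivial case,
because, unlike for the classical curvature, there are planar unduloids with $H_s$ constant
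\cite{CFSW}.

Our main result proves the conjectured dichotomy in the plane.

\begin{theorem}\label{thm:plane}
Let $n=2$ and $s\in(0,1)$. There exists $\mu_*\in(\pi^3/4,\pi^3)$, depending only on $s$,
such that:
\begin{itemize}
\item[$(i)$] If $\mu<\mu_*$, every minimizer is an array of drops.
\item[$(ii)$] If $\mu>\mu_*$, the strip is the only minimizer.
\item[$(iii)$] If $\mu=\mu_*$, the minimizers are the strip and one or more arrays of drops.
\end{itemize}
In particular, no unduloid is a minimizer, whatever its area.
\end{theorem}

Earlier results covered the ends of the range of areas, or sets close to a strip. For small
volumes, minimizers are close in measure to arrays of balls \cite{DDDV}. Seo \cite{Seo1}
proved that strips of half-width at least $28\pi$ are the only minimizers;
Theorem~\ref{thm:plane} places the exact critical half-width between $\pi^2/16$ and
$\pi^2/4$. Bruera \cite{Bruera} showed, for $s$ close to $1$, that the unduloids near the
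first bifurcation point are unstable.

To exclude an unduloid $u$ with mean $R$, we study $\PP_s$ on the line $r\mapsto R+r(u-R)$,
where $r=0$ and $r=1$ are both critical points. We show that a certain fourth order divided
difference of the energy is negative, and this makes $r=-1/2$ strictly better than $r=1$.
The idea of looking at four derivatives comes from the instability criterion of Laugesen and
Pugh \cite{LP} for thin film equations, although in our case the fourth derivative of the
integrand has no sign. The competitor $r=-1/2$ is admissible only when $\max u\le 3R$. In
the remaining case an array of discs is better, thanks to the monotonicity property stated
next.

\subsection{Regularity and monotonicity. Small and large volumes}

The following result holds in all dimensions.

\begin{theorem}\label{thm:general}
Let $n\ge2$, $s\in(0,1)$, $\mu>0$, and let $E$ be a minimizer.
\begin{itemize}
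\item[$(i)$] $E$ is a straight cylinder, an unduloid, or an array of drops, or else $n\ge3$
and $E$ is \emph{pinched}, meaning that $u$ vanishes exactly at the odd multiples of $\pi$.
Except at the pinching points, $\partial E$ is $C^\infty$ and $H_s[E]$ is equal to one constant.
\item[$(ii)$] The function $x_1^2+u(x_1)^2$ is continuous and nondecreasing in $[0,\pi]$.
\item[$(iii)$] There exists $\mu_*>0$, depending on $n$ and $s$, such that the straight
cylinder is a minimizer if and only if $\mu\ge\mu_*$, and it is the only one if $\mu>\mu_*$.
Moreover, $\mu_*$ is bounded above by a constant depending only on $n$.
\item[$(iv)$] If $\mu$ is small enough, depending on $n$ and $s$, the minimizer is unique,
and its boundary is a dilation of one of the near-sphere lattices of \cite{CFW2}.
\end{itemize}
\end{theorem}

Point $(i)$ removes the regularity hypothesis in \cite[Theorem 1.1$(iii)$]{CCM}. Point $(iv)$
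was expected in \cite{CFW2} and listed as open in \cite{CCM}; its proof follows the scheme of
\cite{FFMMM}. That cylinders are the only minimizers for large volumes is due to Seo
\cite{Seo2}, who treats general products $M\times\R^k$ and obtains a sufficient radius
depending on $s$. What is new in $(iii)$ is the sharp threshold and its uniform bound.

\subsection{On the role of the dimension}

For the classical perimeter, some unduloids are minimizers when $n\ge10$ \cite{PR}. The same
happens for every $s$.

\begin{theorem}\label{thm:dim}
\begin{itemize}
\item[$(a)$] Let $3\le n\le8$. There exists $s_n<1$ such that, for $s\in(s_n,1)$, statements
$(i)$--$(iii)$ of Theorem~\ref{thm:plane} hold in $\R^n$, with cylinders in place of strips.
\item[$(b)$] Let $n\ge10$ and $s\in(0,1)$. Then $\mu_*>|B_\pi|$, and for every
$\mu\in(|B_\pi|,\mu_*)$ all minimizers are unduloids.
\end{itemize}
\end{theorem}

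We do not decide the dichotomy for $n=9$, nor for $3\le n\le8$ when $s$ is far from $1$. We
also do not know whether pinched minimizers exist, or whether the drops are unique beyond
small volumes.

\subsection{Plan of the paper}
\begin{itemize}
\item[---] Sections \ref{s:reg} and \ref{s:mon} treat regularity and monotonicity, and
Section~\ref{s:gen} completes the proof of Theorem~\ref{thm:general}.
\item[---] Section \ref{s:plane} contains the proof of Theorem~\ref{thm:plane}.
\item[---] Section \ref{s:dim} contains the proof of Theorem~\ref{thm:dim}.
\item[---] Appendix \ref{s:app} shows that the cylinder of radius $\sqrt{n-2}$ is unstable
for every $s$.
\end{itemize}

\section{Regularity of minimizers}\label{s:reg}

We set $J(z):=|z|^{-n-s}$ and $\gamma:=(n+s)/2$, so that
\begin{equation}\label{gauss}
J(z)=\frac1{\Gamma(\gamma)}\int_0^\infty dt\,t^{\gamma-1}e^{-t|z|^2}.
\end{equation}
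We denote by $\II(\mu)$ the minimum of $\PP_s$ at volume $\mu$, by
$P_s(A):=\int_A\int_{A^c}J(x-y)$ the fractional perimeter, by $\Per_s(\cdot\,;B)$ its
localized version \cite{CRS}, and by $\omega_k$ the volume of the unit ball of $\R^k$. In an
integral $\int_{-\pi}^\pi dx_1\int_\R dy_1$ whose integrand is invariant under
$(x_1,y_1)\mapsto(x_1+2\pi,y_1+2\pi)$, the two variables can be exchanged; see
\cite[Lemma 2.1]{CCM}. We call this \emph{symmetrizing}.

The first lemma uses the anisotropic scaling familiar from the local problem \cite{RV}.

\begin{lemma}\label{l:scale}
For $\tau>1$ we have
$\tau^{n-1-s}\II(\mu)\le\II(\tau^{n-1}\mu)\le\tau^{n-1}\II(\mu)$. There exists
$\mu_*\in(0,+\infty]$ such that the straight cylinder is a minimizer if and only if
$\mu\ge\mu_*$, and it is the only one if $\mu>\mu_*$.
\end{lemma}

\begin{proof}
Let $E^\tau:=\{(x_1,\tau x'):x\in E\}$. Symmetrizing and using Plancherel's theorem on
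$(\R/2\pi\Z)\times\R^{n-1}$,
\[
\PP_s[E^\tau]=c_{n,s}\,\tau^{n-1-s}\sum_{l\in\Z}\int_{\R^{n-1}}d\xi\,
(\tau^2l^2+|\xi|^2)^{s/2}\,|\widehat{\chi_E}(l,\xi)|^2 .
\]
Hence $\tau^{n-1-s}\PP_s[E]\le\PP_s[E^\tau]\le\tau^{n-1}\PP_s[E]$. When $\PP_s[E]$ is finite,
the first inequality is an equality exactly when $E$ does not depend on $x_1$. This gives the
bounds on $\II$, and thus its continuity. It also shows that if the cylinder minimizes at
some volume, then it is the only minimizer at every larger one. Finally, $\mu_*>0$ by
\cite[Theorem 1.1$(iv)$]{CCM}.
\end{proof}

We say that $E$ is \emph{$\Lambda$-minimal} if
$\Per_s(E;B)\le\Per_s(F;B)+\Lambda|E\triangle F|$ whenever $B$ is a unit ball and
$E\triangle F\subset B$.

\begin{lemma}\label{l:almost}
Every minimizer is $\Lambda$-minimal, with $\Lambda=\II(\mu)/\mu+C_n$.
\end{lemma}

\begin{proof}
Let $\eta:=\chi_F-\chi_E$, and let $F^\#$ be obtained by repeating the modification in every
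period. Expanding the quadratic forms,
\[
\PP_s[F^\#]-\PP_s[E]=\Per_s(F;B)-\Per_s(E;B)
-\sum_{j\ne0}\iint dx\,dy\,\eta(x)\eta(y)J(x-y+2\pi je_1).
\]
The sum is at most $C_n|E\triangle F|$ in absolute value. By Lemma~\ref{l:scale}, $\II$ is
nondecreasing and $\II(\mu)/\mu$ is nonincreasing. Hence the left-hand side is at least
$-\mu^{-1}\II(\mu)|E\triangle F|$.
\end{proof}

We will use the following known facts. Here $E$ is $\Lambda$-minimal, $\partial E$ is the set
of points all of whose neighborhoods meet $E$ and $E^c$ in positive measure, and
$x\in\partial E$.
\begin{itemize}
\item[(R1)] Both $|E\cap B_\rho(x)|$ and $|B_\rho(x)\setminus E|$ are at least $c\rho^n$ if
$\rho\le1$ and $(1-s)\Lambda\rho^s\le c$. The constant $c>0$ depends on $n$ and $s$, and is
uniform for $s\in[1/2,1)$. See \cite[Lemma 3.1]{FFMMM}, whose proof is local.
\item[(R2)] Blow-ups at $x$ converge, along subsequences, to $s$-minimizing cones. If
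$\partial E\cap B_\rho(x)$ is within distance $\epsilon_0\rho$ of a hyperplane through $x$,
$\rho\le1$, and $\Lambda\rho^s\le\epsilon_0$, with $\epsilon_0=\epsilon_0(n,s)$, then
$\partial E\cap B_{\rho/2}(x)$ is a $C^{1,\alpha}$ graph, with uniform bounds. This applies
when some blow-up is a half-space. See \cite{CG,DVV} and \cite[Section 3]{FFMMM}.
\item[(R3)] A nontrivial $s$-minimizing cone is a half-space if it is contained in a
half-space \cite{CRS}, or if it is invariant under $n-2$ independent translations
\cite{CRS,SV}.
\item[(R4)] A Lipschitz graph in $\partial E$ on which $H_s[E]=\lambda$ in the weak sense is
$C^\infty$, with interior estimates depending only on $n$, $s$, $|\lambda|$, the size of the
graph, and its Lipschitz constant. This follows by iterating \cite[Theorem 1.5]{Fall}, since
the far part of $E$ only adds to the equation a smooth function of the point of $\R^n$.
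\end{itemize}

Suppose that $\mu\le\bar\mu$. Comparison with an array of balls, together with
Lemma~\ref{l:scale}, gives $(1-s)\Lambda\le C\mu^{-s/n}$. Thus (R1) holds for
$\rho\le c\mu^{1/n}$. If $u>0$ in $(0,a)$, with $a\le\pi$, then every $x_1\in(0,a)$ is the
first coordinate of a boundary point. Counting disjoint balls, we get
\begin{equation}\label{length}
a\le C\mu^{1/n}.
\end{equation}
These constants depend on $n$, $s$, and $\bar\mu$, and are uniform for $s\in[1/2,1)$.

\begin{proposition}\label{p:reg}
Let $E$ be a minimizer and $Z:=\{(2j+1)\pi e_1:j\in\Z\}$. Then $u$ is bounded,
$\Sigma:=\partial E\setminus Z$ is $C^\infty$, and $H_s[E]$ is constant on $\Sigma$. If
$n=2$, then $\partial E\cap Z=\varnothing$.
\end{proposition}

\begin{proof}
If $u$ were unbounded, so would be $\partial E\cap\Omega$, and (R1) would give $\mu=+\infty$.
Let $C$ be a blow-up cone at $x\in\Sigma$. If $x'\ne0$, rotational symmetry makes $C$
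invariant under $n-2$ translations. If $x'=0$, we may assume $0<x_1<\pi$, since the origin is
interior to $E$. Then $\chi_C$ is radially nonincreasing in $x'$ and nonincreasing in $x_1$.
If $C\cap\{x_1>0\}$ had positive measure, $C$ would contain a cone $\{|x'|<\beta x_1\}$, and
hence all of $\R^n$, against (R1). Thus $C\subset\{x_1<0\}$. In both cases $C$ is a half-space
by (R3), and $\Sigma$ is $C^{1,\alpha}$ by (R2).

We can now vary $\Sigma$ as a graph near any two of its points, keeping the volume. The
Lagrange multiplier rule gives $H_s[E]=\lambda$ weakly on $\Sigma$, with a single constant
$\lambda$, and $|\lambda|\le\Lambda$. Then (R4) applies.

When $n=2$, (R2) and (R3) apply at every boundary point. A point of $Z$ is a center of
symmetry of $E$, so it cannot be a $C^1$ boundary point.
\end{proof}

\section{Monotonicity of the distance to the origin}\label{s:mon}

Let $E$ be a minimizer and $\nu$ the outer normal on $\Sigma$. Since $u$ is bounded and
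monotone in $(0,\pi)$, $\Sigma$ has finite area in each period. Let
$J_\epsilon(z):=(|z|^2+\epsilon^2)^{-\gamma}$.

\begin{lemma}\label{l:jacobi}
For every smooth tangent field $\tau$ on $\Sigma$,
\begin{equation}\label{tangent}
\lim_{\epsilon\downarrow0}\int_\Sigma d\sigma(y)\,J_\epsilon(x-y)\,\tau(x)\cdot\nu(y)=0
\quad\text{locally uniformly in $x\in\Sigma$.}
\end{equation}
Moreover, let $X$ be the velocity field of a rigid motion, and assume that $f:=X\cdot\nu$
vanishes at $\bar x\in\Sigma$ and is nonnegative nearby. Then
$\int_\Sigma d\sigma(y)\,J(\bar x-y)f(y)=0$.
\end{lemma}

\begin{proof}
The functions $H_\epsilon:=J_\epsilon*(\chi_{E^c}-\chi_E)$ are smooth, they converge to
$H_s[E]$ on $\Sigma$, and
$\nabla H_\epsilon(x)=2\int_\Sigma d\sigma(y)\,J_\epsilon(x-y)\nu(y)$. Write $\Sigma$ near
$x$ as a graph over its tangent plane, with variable $w$. The integrand in \eqref{tangent} is
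then an odd function of $w$ plus a term bounded by $C|w|^{2-n-s}$, which is integrable in
$\R^{n-1}$. Hence $\tau\cdot\nabla H_\epsilon$ converges locally uniformly, and its limit must
be $\partial_\tau H_s[E]=0$.

Next, the field $y\mapsto J_\epsilon(\bar x-y)(X(y)-X(\bar x))$ is divergence free.
Integrating it over $E$, we find
\[
\int_\Sigma d\sigma(y)\,J_\epsilon(\bar x-y)f(y)
=\int_\Sigma d\sigma(y)\,J_\epsilon(\bar x-y)\,X(\bar x)\cdot\nu(y).
\]
The right-hand side tends to $0$, since $X(\bar x)$ is tangent. On the left we use dominated
convergence, since $f=O(|y-\bar x|^2)$ near $\bar x$ and $|f|\le C(1+|y_1|)$.
\end{proof}

We now compare the Jacobi field of a rotation with those of translations, in the spirit of
the sliding method.

\begin{proposition}\label{p:mon}
The function $u$ is continuous, and it is smooth where it is positive. On
$(0,\pi)\cap\{u>0\}$ we have $x_1+uu'\ge0$, and also $u'<0$ unless $u$ is constant.
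\end{proposition}

\begin{proof}
At a point $(x_1,\rho\theta)\in\Sigma$, with $0\le x_1\le\pi$, $\rho>0$, and
$\theta=(\theta_2,\dots,\theta_n)\in\Sph^{n-2}$, write $\nu=(\nu_1,\nu_r\theta)$. Then
$\nu_1,\nu_r\ge0$, and $\nu_1=0$ if $x_1\in\{0,\pi\}$. We claim that
\[
q:=\frac{\rho\nu_1-x_1\nu_r}{\nu_1+\nu_r}\le0 .
\]
Suppose that $b:=\sup q>0$. We have $q\le\rho$, and $q\le0$ if $x_1\in\{0,\pi\}$. Hence $b$
is attained at a point $\bar x=\bar x_1e_1+\bar x_2e_2$ with $0<\bar x_1<\pi$ and
$\bar x_2>0$. Consider the rotation field $X:=(b-x_2)e_1+(x_1+b)e_2$. On
$Q:=\Sigma\cap\{0<x_1<\pi,\ x_2>0\}$,
\[
f:=X\cdot\nu=\theta_2(\nu_1+\nu_r)(b-q)+b(1-\theta_2)\nu_1\ge0,\qquad f(\bar x)=0 .
\]

Up to a null set, $\Sigma$ is the disjoint union of the images of $Q$ under the maps
\[
gy:=(\epsilon_1y_1+2\pi j,\ \epsilon_2y_2,\ y_3,\dots,y_n),\qquad
\epsilon_1,\epsilon_2\in\{\pm1\},\ j\in\Z .
\]
For $y\in Q$, with $\nu_1$ and $\nu_2=\theta_2\nu_r$ evaluated at $y$,
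\[
f(gy)=\epsilon_1\epsilon_2f(y)+b\,\epsilon_1(1-\epsilon_2)\nu_1
+b\,(1-\epsilon_1)\epsilon_2\nu_2+2\pi j\,\epsilon_2\nu_2 .
\]
We claim that each of the four coefficients $\epsilon_1\epsilon_2$,
$\epsilon_1(1-\epsilon_2)$, $(1-\epsilon_1)\epsilon_2$, and $j\epsilon_2$ has a positive sum
against $J(\bar x-gy)$, for $y\ne\bar x$. The sums converge because $n+s>2$. By
\eqref{gauss}, we may replace $J$ by a Gaussian. Up to a factor independent of $g$, the
Gaussian is the product of
\[
A(\epsilon_1,j):=e^{-t(\bar x_1-\epsilon_1y_1-2\pi j)^2}\quad\text{and}\quad
B(\epsilon_2):=e^{-t(\bar x_2-\epsilon_2y_2)^2}.
\]
Clearly $\sum\epsilon_2B>0$. Pairing $(\epsilon_1,j)$ with $(-\epsilon_1,-j)$ for $j\ge1$, we
get $\sum jA>0$, because $\bar x_1>0$ and $\epsilon_1y_1+2\pi j>0$. Finally,
$\sum\epsilon_1A>0$, because $|\bar x_1-y_1|<\operatorname{dist}(\bar x_1+y_1,2\pi\Z)$ and the
periodic heat kernel is decreasing in $(0,\pi)$ \cite[Theorem B.1]{CCM}. This proves the
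claim on the four sums.

Since $\nu_1+\nu_2>0$ almost everywhere on $Q$, we obtain
$\int_\Sigma d\sigma\,J(\bar x-\cdot)f>0$. This contradicts Lemma~\ref{l:jacobi}, and hence
$q\le0$.

In particular $\nu_r>0$ whenever $\rho>0$. Thus $u$ has no jumps, it is smooth where
positive, and $u'=-\nu_1/\nu_r\ge-x_1/u$. If $u'$ vanishes at a point of
$(0,\pi)\cap\{u>0\}$, apply Lemma~\ref{l:jacobi} there with $X=e_1$. Now
$f(gy)=\epsilon_1\nu_1(y)$, and $\sum\epsilon_1A>0$ forces $\nu_1\equiv0$.
\end{proof}

\section{Small and large volumes}\label{s:gen}

Fix $e\in\Sph^{n-2}$ and let $d\theta$ be the surface measure on $\Sph^{n-2}$ (the counting
measure if $n=2$). For $u>0$ and $x,y\in\R$, set
\[
\KK_u(x,y,\theta):=\frac{(u(x)u(y))^{n-2}}
{\big((x-y)^2+(u(x)-u(y))^2+u(x)u(y)|\theta-e|^2\big)^{\gamma}} .
\]
When $u\equiv R$ we write $\KK_R(z,\theta)$, with $z=x-y$, and
$\Xi_R(z):=\int d\theta\,\KK_R(z,\theta)$.

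\begin{lemma}\label{l:energy}
Let $E$ be a minimizer with $u>0$, and let $p:=u'$. Then
\begin{equation}\label{energy}
\int_{-\pi}^\pi\!dx\int_\R\!dy\int\!d\theta\,\KK_u\,(p(x)-p(y))^2
=\int_{-\pi}^\pi\!dx\int_\R\!dy\int\!d\theta\,\KK_u\,|\theta-e|^2p(x)^2 .
\end{equation}
If moreover $R/2\le u\le2R$ for some $R\ge1$, the Fourier coefficients of $p$ satisfy
\begin{equation}\label{fourier}
\sum_{l\ne0}|l|^{1+s}|p_l|^2\le C_nR^{-1-s}\sum_{l\ne0}|p_l|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{tangent} at the point $(x,u(x)e)$, with $\tau=(1,p(x)e)$ and
$\nu\,d\sigma=(-p(y),\theta)\,u(y)^{n-2}dy\,d\theta$. Multiply by $p(x)u(x)^{n-2}$ and
integrate over a period. We have
\[
p(x)\big(p(x)\,e\cdot\theta-p(y)\big)=p(x)(p(x)-p(y))-\tfrac12|\theta-e|^2p(x)^2 .
\]
Symmetrizing the first term and letting $\epsilon\downarrow0$ gives \eqref{energy}, by
monotone convergence.

If $R/2\le u\le2R$, then $|p|\le2\pi$ by Proposition~\ref{p:mon}. Hence $\KK_u$ and $\KK_R$
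are comparable, with constants depending only on $n$. Integrating only over
$|\theta-e|\le|z|/(\pi R)$, we see that $\Xi_R(z)\ge c_nR^{n-2}|z|^{-2-s}$ for $|z|\le\pi$.
Therefore
\[
\int_\R dz\,(1-\cos lz)\,\Xi_R(z)\ge\frac{c_n}{1-s}\,R^{n-2}|l|^{1+s}\qquad(l\neq0).
\]
On the other hand,
\[
\iint dz\,d\theta\,\KK_R|\theta-e|^2\le C_nR^{n-3-s}\int_{\theta\ne e}d\theta\,|\theta-e|^{3-n-s}
\le\frac{C_n}{1-s}\,R^{n-3-s}.
\]
Since $p_0=0$, \eqref{fourier} follows from \eqref{energy} and Parseval's identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
There are three parts.

\proofpart{1}{Shape} Point $(ii)$ follows from Proposition~\ref{p:mon}. If $u(\pi)>0$, that
proposition says that $E$ is a cylinder or an unduloid. Otherwise, let $a\in(0,\pi]$ be the
first zero of $u$. By $(ii)$,
\begin{equation}\label{inball}
E\cap\Omega\subset B_a .
\end{equation}
If $a=\pi$, $E$ is pinched, and this is impossible for $n=2$ by Proposition~\ref{p:reg}. If
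$a<\pi$, $\partial E$ is smooth. On $\partial E\cap\Omega$ we have $x\cdot\nu>0$, since
$\nu_r>0$ off the axis and $\nu=\pm e_1$ at $\pm ae_1$. Thus $E$ is an array of drops, and
$(i)$ is proved.

\proofpart{2}{Large volumes} Let $M:=u(0)\ge2\pi$. By $(ii)$ we have $M/2\le u\le M$. Then
\eqref{fourier}, with $R=M$, gives $u'\equiv0$ unless $M\le C_n$. Therefore
\begin{equation}\label{height}
u\le C_n\quad\text{for every minimizer which is not a cylinder.}
\end{equation}
This bounds $\mu_*$, and $(iii)$ follows from Lemma~\ref{l:scale}.

\proofpart{3}{Small volumes} Consider any sequence of minimizers with
$\mu=\omega_n\varrho^n\to0$, and let $D:=\varrho^{-1}(E\cap\Omega)$. By \eqref{length} and
\eqref{inball}, $D\subset B_C$. Hence $\PP_s[E]=\varrho^{n-s}P_s(D)-O(\varrho^{2n})$, and
comparison with an array of balls gives $P_s(D)\le P_s(B_1)+o(1)$. The sets $D$ are
precompact in $L^1$ and symmetric about the origin. Balls are the only minimizers of $P_s$ at
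given volume \cite{FS}, so $D\to B_1$ in $L^1$.

The sets $\varrho^{-1}E$ are $C$-minimal. By (R1), $\partial D\to\Sph^{n-1}$ in the Hausdorff
distance, and by (R2) and (R4) the convergence holds in $C^2$. In particular, the constant
$H_s[\varrho^{-1}E]$ tends to $H_s[B_1]$. After a further dilation by a factor $1+o(1)$,
$\partial E$ becomes
\[
S_\varphi+r\Z e_1,\qquad S_\varphi:=\{(1+\varphi(\zeta))\zeta:\zeta\in\Sph^{n-1}\},
\]
where $r\to\infty$, $\varphi$ is even, $\varphi\to0$ in $C^2$, and the nonlocal mean
curvature equals $H_s[B_1]$.

Fix $\beta\in(s,1)$. By \cite[Theorem 1.1 and Section 2]{CFW2}, for large $r$ there is exactly
one small even $\varphi_r\in C^{1,\beta}(\Sph^{n-1})$ with this curvature, and it is a $C^2$
function of $1/r$ up to $1/r=0$. Hence $\partial E=\frac{2\pi}r(S_{\varphi_r}+r\Z e_1)$. Its
volume per period is $(2\pi/r)^nV(1/r)$, where $V$ is $C^1$ and $V(0)=\omega_n$. This is
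strictly monotone for large $r$, so $\mu$ determines $r$, and $(iv)$ follows.
\end{proof}

\section{Minimizers in $\R^2$}\label{s:plane}

In this section $n=2$, $\gamma=1+s/2$, and $k(z,h):=(z^2+h^2)^{-\gamma}$. For $z\ne0$, define
$G$ and $W$ by
\[
G_{hh}=k,\quad G(z,0)=G_h(z,0)=0;\qquad W_{hh}=-k,\quad W(z,0)=W_h(z,+\infty)=0 .
\]
For $u$ smooth, nonnegative, and periodic, \cite[Lemma A.1]{CCM} states that
\begin{equation}\label{plane}
\PP_s(u)=2\int_{-\pi}^\pi\!dx\int_\R\!dy\,
\big\{G(x-y,u(x)-u(y))+W(x-y,u(x)+u(y))\big\}.
\end{equation}
The energy of the strip of half-width $R$ is $S(R):=4\pi\int_\R dz\,W(z,2R)=S(1)R^{1-s}$.

We need two lemmas. The first one says that $k_{hh}$, which changes sign, acts as a positive
kernel on the functions that we will meet.

\begin{lemma}\label{l:pos}
Let $w$ be continuous, even, $2\pi$-periodic, and nonincreasing in $(0,\pi)$. Let
$\Phi:\R\to[0,+\infty)$ be continuous and nondecreasing. Then, for every $h>0$,
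\[
\int_{-\pi}^\pi\!dx\int_\R\!dy\,\Phi(w(x)+w(y))\,k_{hh}(x-y,h)\ge0 .
\]
\end{lemma}

\begin{proof}
By the layer cake formula we may take $\Phi=\chi_{(c,+\infty)}$, with $c\in[-\infty,+\infty)$.
Let $A:=\{2w>c\}$ and $U_x:=\{y:w(x)+w(y)>c\}$. If $y\in U_x$, then
$\chi_A(x)+\chi_A(y)-\chi_A(x)\chi_A(y)=1$. Symmetrizing, the integral becomes
\[
\int_{A\cap(-\pi,\pi)}dx\int_{U_x}dy\,(2-\chi_A(y))\,k_{hh}(x-y,h).
\]
We show that the inner integral is positive for each $x\in A$.

Up to a null set, $U_x=(\alpha,\alpha+\ell)+2\pi\Z$, with $\ell\le2\pi$ and
$x\in[\alpha,\alpha+\ell]$. Let $\Theta$ be the largest measure of $U_x$ within an interval of
length $h$. It is attained by $(\alpha,\alpha+h)$. We have
\[
|U_x\cap[x-h,x+h]|\ge\Theta .
\]
Indeed, if $h\le\ell$ the left-hand side is at least $h$, while if $h>\ell$ then
$(\alpha,\alpha+h)\subset[x-h,x+h]$.

Now $k_{hh}(z,h)=2\gamma h^{-2\gamma-2}\kappa(z/h)$, where
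\[
\kappa(t):=\frac{2\gamma+1-t^2}{(1+t^2)^{\gamma+2}} .
\]
For $|t|\le1$ we have $\kappa(t)\ge2\gamma\,2^{-\gamma-2}\ge1/4$. For all $t$,
\[
-\kappa(t)\le\frac{(t^2-3)_+}{(1+t^2)^3}\le\min\Big\{\frac1{108},\frac1{t^4}\Big\}.
\]
Split $\{|y-x|>h\}$ into intervals of length $h$, and use $1\le2-\chi_A\le2$. The inner
integral, divided by $2\gamma h^{-2\gamma-2}\Theta$, is at least
\[
\frac14-4\Big(\frac3{108}+\sum_{j\ge4}\frac1{j^4}\Big)\ge\frac14-\frac{13}{81}>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:disc}
If a disc $B_\varrho$ has area $4\pi R$, then $P_s(B_\varrho)<(2\varrho/\pi)^sS(R)$.
\end{lemma}

\begin{proof}
Let $A_q:=\int_{-\pi/2}^{\pi/2}\cos^q$. Integrating along lines, on which a chord of length
$\ell$ contributes $\ell^{1-s}/(s(1-s))$ for each orientation, we get
\[
P_s(B_\varrho)=\frac{2\pi\,2^{1-s}\varrho^{2-s}}{s(1-s)}A_{2-s},\qquad
S(R)=\frac{4\pi(2R)^{1-s}}{s(1-s)}A_s .
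\]
Since $\varrho^2=4R$, their quotient is $2(\varrho/4)^sA_{2-s}/A_s$. H\"older's inequality
gives $A_{2-s}\le A_2^{1-s}A_1^s=\frac\pi2(4/\pi)^s$. Jensen's inequality gives
$A_s>\pi2^{-s}$, since the mean of $\log\cos$ is $-\log2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Assume, by contradiction, that a minimizer $u$ is an unduloid. Let $R:=\mu/(4\pi)$ be its
mean, $M:=u(0)$ its maximum, and
\[
v:=u-R,\qquad\phi(r):=\PP_s(R+rv).
\]
The function $R+rv$ is a competitor whenever it is nonnegative. It is positive for $r$ in a
neighborhood of $[0,1]$. There we can differentiate \eqref{plane} under the integral sign,
since $|G_h|\le C|z|^{-1-s}$, and $W_h(\cdot,h)$ is integrable and decreases with $h>0$. We
have
\begin{equation}\label{crit}
\phi'(0)=0\quad\text{and}\quad\phi'(1)=0,
\end{equation}
the first because $v$ has zero mean, and the second by minimality. For $z=x-y\neq0$ we write
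\[
\delta:=v(x)-v(y),\quad\sigma:=v(x)+v(y),\quad g(r):=G(z,r\delta),\quad
\psi(r):=W(z,2R+r\sigma),
\]
so that $\phi=2\iint(g+\psi)$. Note that $g$ is even, $g(0)=g'(0)=0$, and
$g''(r)=\delta^2k(z,r\delta)$ is strictly decreasing for $r>0$ if $\delta\ne0$.

\proofpart{1}{The case $M\le3R$} Here $R-v/2\ge0$, and thus $\phi(-1/2)\ge\phi(1)$. Consider
\[
\DD f:=f(-\tfrac12)-f(1)+\tfrac98f'(0)+\tfrac38f'(1).
\]
By \eqref{crit}, $\DD\phi\ge0$. We will show that $\DD\phi<0$.

By Taylor's formula,
\[
\DD g=\int_0^1dr\,\big(\max\{r,\tfrac12\}-\tfrac58\big)\,g''(r).
\]
The weight has zero integral, and it is negative for $r<5/8$ and positive for $r>5/8$. Hence
$\DD g<0$ whenever $\delta\ne0$, and $\iint\DD g<0$.

It remains to prove that $\iint\DD\psi\le0$. The functional $\DD$ vanishes on cubic
polynomials. Therefore $\DD f=\int Bf''''$, where $B(r)=\frac16\DD[(\cdot-r)_+^3]$ is supported
in $[-1/2,1]$ and
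\[
48\,B(r)=(1+2r)^3\ \text{ in }[-\tfrac12,0],\qquad 48\,B(r)=(1-r)^2(1+8r)\ \text{ in }[0,1].
\]
Since $\psi''''(r)=-\sigma^4k_{hh}(z,2R+r\sigma)$, the change of variables $h=2R+r\sigma$
gives
\[
\DD\psi=-\int_0^\infty dh\,\beta(\sigma,h-2R)\,k_{hh}(z,h),
\]
where
\[
48\,\beta(\sigma,t):=\begin{cases}
(|\sigma|-|t|)_+^2\,(|\sigma|+8|t|)&\text{if }\sigma t\ge0,\\
(|\sigma|-2|t|)_+^3&\text{if }\sigma t\le0 .
\end{cases}
\]
We have $2\min u-2R\le\sigma\le4R$. Hence $\beta(\sigma,h-2R)$ is at most $Ch^3$, and it
vanishes for large $h$. Since $\int_\R dz\,|k_{hh}(z,h)|=Ch^{-3-s}$, we may integrate in
$(x,y)$ first.

For fixed $t$ we can write $\beta(\sigma,t)=\Phi_+(\sigma)+\Phi_-(-\sigma)$, where
$\Phi_\pm(\sigma):=\beta(\pm\sigma_+,t)$ are continuous, nonnegative, and nondecreasing. Apply
Lemma~\ref{l:pos} to $\Phi_+$ with $w=v$, and to $\Phi_-$ with $w=-v(\cdot+\pi)$. We obtain
$\iint\DD\psi\le0$. Thus $\DD\phi<0$, a contradiction.

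\proofpart{2}{The case $M>3R$} Let $T:=M/R>3$ and $\varrho:=2\sqrt R$, so that
$|B_\varrho|=\mu$. By Theorem~\ref{thm:general}$(ii)$, $u(x)^2\ge M^2-x^2$ in $[0,\pi]$. If
$M\ge\pi$, this would give $u(x)\ge M\sqrt{1-x^2/\pi^2}$ and $R\ge\pi M/4$, which is false.
Hence $M<\pi$ and $B_M\subset E\cap\Omega$. It follows that
$T\varrho^2/4=M\le\varrho$, that is, $\varrho\le4/T<\pi$. The array of discs of radius
$\varrho$ is therefore a competitor, and Lemma~\ref{l:disc} yields
\begin{equation}\label{upper}
T^s\,\frac{\phi(1)}{S(R)}<\Big(\frac8\pi\Big)^s .
\end{equation}

We now bound $\phi(1)$ from below. By \eqref{crit},
$\phi(1)-\phi(0)=\phi(1)-\phi(0)-\frac12(\phi'(0)+\phi'(1))$. The contribution of $g$ to the
right-hand side is $\int_0^1dr\,(\frac12-r)g''(r)\ge0$. That of $\psi$ is $N(z,u(x)+u(y))$,
where
\[
N(z,h):=W(z,h)-W(z,2R)-\tfrac12(h-2R)\big(W_h(z,h)+W_h(z,2R)\big).
\]
We have $N=N_h=0$ at $h=2R$, and $N_{hh}=\frac12(h-2R)k_h$, with $k_h<0$. Thus $N$ is
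nonnegative for $h\le2R$, and it is concave and nonpositive for $h\ge2R$. Consequently
\[
N(z,h)\ge\frac h{2M}\,N(z,2M)\quad\text{for }0\le h\le2M .
\]
For fixed $z$, the mean of $u(x)+u(x-z)$ is $2R$. Integrating,
\[
\phi(1)-S(R)\ge\frac1T\Big\{S(M)-S(R)-\frac{M-R}2\big(S'(M)+S'(R)\big)\Big\}.
\]
Since $S(R)=S(1)R^{1-s}$ and $T>3$, this gives
\[
T^s\,\frac{\phi(1)}{S(R)}\ge1+\frac12\Big(1-\frac1T\Big)\big((1+s)T^s-(1-s)\big)
\ge1+\frac{(1+s)3^s-(1-s)}3 .
\]
Using $3^s\ge1+1.09s+0.6s^2$, the right-hand side is at least $1+1.03s+0.56s^2$. On the other
hand, with $a:=\log(8/\pi)$,
\[
(8/\pi)^s\le1+as+(8/\pi-1-a)s^2\le1+0.94s+0.62s^2 .
\]
As $0.09s>0.06s^2$, we have contradicted \eqref{upper}.

\proofpart{3}{Conclusion} By Theorem~\ref{thm:general}$(i)$, every minimizer is now a strip or
an array of drops. Let $\mu_*$ be as in Theorem~\ref{thm:general}$(iii)$. Statements $(i)$ and
$(ii)$ follow.

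Take minimizers $u_j$ with volumes $\mu_j\uparrow\mu_*$. They are arrays of drops, so
$u_j(x)^2\le\pi^2-x^2$ in $[0,\pi]$. By Helly's theorem, a subsequence converges pointwise.
By Fatou's lemma and the continuity of $\II$, the limit is a minimizer of volume $\mu_*$. It
satisfies the same bound, so it is not a strip, and it must be an array of drops. This proves
$(iii)$, and also that $\mu_*<|B_\pi|=\pi^3$. Finally, Lemma~\ref{l:disc} with $\varrho=\pi/2$
shows that $\mu_*>\pi^3/4$.
\end{proof}

\section{Minimizers in higher dimensions}\label{s:dim}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
We treat the two statements separately.

\proofpart{1}{Dimensions $3\le n\le8$} We show that, for $s$ close to $1$, no minimizer is an
unduloid or is pinched. Part 3 of the previous proof then gives $(a)$.

Suppose that $s_j\uparrow1$ and that $u_j$ are nonconstant minimizers of $\PP_{s_j}$, positive
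in $(0,\pi)$. By \eqref{height} and \eqref{length}, the $u_j$ are uniformly bounded and their
volumes are bounded below. A subsequence converges pointwise to a profile $u$, defining a set
$E$. Since (R1) holds with a uniform radius and constant, $u>0$ in $(0,\pi)$.

As $s\uparrow1$, $(1-s)$ times the fractional perimeter $\Gamma$-converges locally to
$\omega_{n-1}$ times the classical one \cite{ADM}, and it converges pointwise on balls and
cylinders. Hence the perimeter of $E$ in $\Omega$ is at most that of the cylinder of the same
volume, and at most that of the ball of the same volume if this ball lies in $\Omega$. For
$n\le8$, the only isoperimetric sets of the slab are such balls and cylinders \cite{PR}. Since
$u>0$ in $(0,\pi)$, and since balls are better than cylinders exactly when their radius is
less than
\[
r_n:=2\pi\,\frac{\omega_{n-1}}{\omega_n}\Big(1-\frac1n\Big)^{n-1}<2.9<\pi,
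\]
$E$ is a cylinder of radius $R\ge(1-1/n)r_n$. For $n=3,\dots,8$, this gives
$R^2>1.9,\ 2.8,\ 3.7,\ 4.5,\ 5.4,\ 6.3$, respectively. Thus
\begin{equation}\label{strict}
R^2>n-2 .
\end{equation}

Both $-u_j$ and $x_1^2+u_j^2$ are nondecreasing in $[0,\pi]$, so $u_j\to R$ uniformly. The
derivatives $p_j=u_j'$ are then uniformly bounded, and by \eqref{fourier} they are bounded in
$H^{3/4}$. This space embeds compactly in the continuous functions, so $p_j\to0$ uniformly.
Therefore $\KK_{u_j}=(1+o(1))\KK_R$ uniformly, both kernels having exponent $s_j$.

By \eqref{gauss}, $\Xi_R$ is a superposition of centered Gaussians. Hence
$\int dz\,(1-\cos lz)\Xi_R$ increases with $|l|$. As $p_j\not\equiv0$ has zero mean,
\eqref{energy} gives
\[
\int_\R dz\,2(1-\cos z)\,\Xi_R\le(1+o(1))\iint dz\,d\theta\,\KK_R|\theta-e|^2
=(1+o(1))\,\frac{n+s_j-3}{R^2}\int_\R dz\,z^2\,\Xi_R .
\]
Here we used
$\int_\R dz\,z^2(z^2+\rho^2)^{-\gamma}=\frac{\rho^2}{2\gamma-3}\int_\R dz\,(z^2+\rho^2)^{-\gamma}$.
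Now $\int z^2\Xi_R\ge c/(1-s_j)\to\infty$. On the other hand,
$\Xi_R\le C\min\{|z|^{-2-s_j},|z|^{-n-s_j}\}$, so $\int(z^2-2+2\cos z)\Xi_R$ stays bounded. In
the limit we get $R^2\le n-2$, against \eqref{strict}.

\proofpart{2}{Dimensions $n\ge10$} The comparison of volumes that follows is suggested by the
local case \cite{PR}. The cylinder of volume $|B_\pi|$ has radius
\[
R_n=\pi\Big(\int_0^1dt\,(1-t^2)^{(n-1)/2}\Big)^{1/(n-1)} .
\]
We have $R_{10}^2=\pi^2(63\pi/512)^{2/9}=7.990\ldots$,
$R_{11}^2=\pi^2(256/693)^{1/5}=8.087\ldots$, and $R_n^2<\pi^2<10$ in general. Hence
$R_n^2<n-2$ for all $n\ge10$. By Proposition~\ref{p:unstable}, the cylinder of radius
$\sqrt{n-2}$ is not a minimizer, and thus $\mu_*>|B_\pi|$.

If $\mu>|B_\pi|$, then \eqref{inball} shows that $u(\pi)>0$. If also $\mu<\mu_*$, then $u$ is
not constant. By Theorem~\ref{thm:general}$(i)$, $E$ is an unduloid.
\end{proof}

\appendix

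\section{Instability of the cylinder of radius $\sqrt{n-2}$}\label{s:app}

It is announced in \cite[Theorem 1.3]{CCM} that cylinders are stable exactly for radii
$R\ge R_s$, where $R_s^2\to n-2$ as $s\uparrow1$. We do not use that result. What we need is a
lower bound valid for every $s$.

\begin{proposition}\label{p:unstable}
Let $n\ge4$, $s\in(0,1)$, and $R^2=n-2$. Then the cylinder of radius $R$ has a direction of
negative second variation at fixed volume. In particular, it is not a minimizer.
\end{proposition}

\begin{proof}
There are three parts.

\proofpart{1}{Second variation} Let $d:=n-1$, and let $2\pi F(R)$ be the energy of the
cylinder of radius $R$. Then $F(R)=c\,P_s(B^d_R)=F(1)R^{d-s}$, where $B_R^d$ is a ball of
$\R^d$ and $c$ is given by $\int_\R dz\,J(z,w)=c|w|^{-d-s}$. Symmetrizing, we find
\[
\PP_s(u)=\int_{-\pi}^\pi dx_1\,F(u(x_1))
+\frac12\int_{-\pi}^\pi dx_1\int_\R dy_1\int_{D}dx'\int_Ddy'\,J(x-y),
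\]
where $D$ is the annulus between the radii $u(x_1)$ and $u(y_1)$.

Take $u_t:=(R^d+t\,dR^{d-1}\cos x_1)^{1/d}=R+t\cos x_1+O(t^2)$, which preserves the volume.
The first term equals $2\pi F(R)-\frac\pi2t^2s(d-s)F(R)/R^2+o(t^2)$. By dominated convergence,
the second one equals $\pi t^2|\Sph^{n-2}|\int dz\,(1-\cos z)\Xi_R+o(t^2)$.

By the divergence theorem,
$H_s[B_R^d](x')=\frac1{sR}\int_{\partial B^d_R}d\sigma(y')\,|x'-y'|^{2-d-s}$. Its integral over
$\partial B_R^d$ is $\frac d{dR}P_s(B_R^d)=(d-s)P_s(B_R^d)/R$. It follows that
$s(d-s)F(R)/R^2=|\Sph^{n-2}|\iint dz\,d\theta\,\KK_R|\theta-e|^2$. Thus
\[
\PP_s(u_t)-\PP_s(R)=\frac\pi2|\Sph^{n-2}|\,\mathcal Q\,t^2+o(t^2),\qquad
\mathcal Q:=2\iint dz\,d\theta\,\KK_R\,(\theta\cdot e-\cos z).
\]

Let $m:=(n-3)/2$, so that $R^2=2m+1$, and let $I_m$, $K_m$ be the modified Bessel functions.
The integrals of $e^{y\theta\cdot e}$ and $(\theta\cdot e)e^{y\theta\cdot e}$ over $\Sph^{n-2}$
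are the same positive multiple of $y^{-m}I_m(y)$ and $y^{-m}I_{m+1}(y)$, respectively. Insert
\eqref{gauss} in $\mathcal Q$, integrate in $z$ and $\theta$, and set $y=2R^2t$. Up to a
positive factor,
\[
\mathcal Q=\int_0^\infty dy\,y^{s/2}\,\Psi(y),\qquad
\Psi(y):=e^{-y}\big(I_{m+1}(y)-e^{-R^2/(2y)}I_m(y)\big).
\]

\proofpart{2}{The integral of $\Psi$ is negative} We use the formulas
\cite[6.611, 6.653]{GR}
\[
\int_0^\infty dy\,e^{-qy}I_m(y)=\frac{(q-\sqrt{q^2-1})^m}{\sqrt{q^2-1}}\quad(q>1),\qquad
\int_0^\infty\frac{dy}y\,e^{-y-r^2/(2y)}I_m(y)=2I_m(r)K_m(r).
\]
The first one gives $\int e^{-y}(I_{m+1}-I_m)=-1$, on letting $q\downarrow1$. With the second,
we obtain
\[
\int_0^\infty\Psi=-1+\int_0^Rdr\,2rI_mK_m .
\]
Set $a:=rI_m'/I_m$, $b:=-rK_m'/K_m$, and $\eta:=\sqrt{r^2+m^2}$. The Wronskian identity reads
$I_mK_m=1/(a+b)$. By Bessel's equation, $2rI_mK_m$ is the derivative of
$\eta^2I_mK_m-r^2I_m'K_m'=(\eta^2+ab)/(a+b)$, which tends to $m$ as $r\downarrow0$. At $r=R$
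we have $\eta=m+1$. Therefore
\[
\int_0^\infty\Psi=\frac{(\eta-a)(\eta-b)}{a+b}\bigg|_{r=R}.
\]
This is negative, by the classical inequalities $a<\eta<b$. To check them, note that
$ra'=\eta^2-a^2$ and $rb'=b^2-\eta^2$. The power series of $I_m$ shows that $a'>0$. If
$b\le\eta$ at some point, then $b$ would be nonincreasing from there on, whereas
$b\to+\infty$.

\proofpart{3}{The function $\Psi$ changes sign once} The sign of $\Psi$ is that of
$L(y):=\log\lambda(y)+w$, where $\lambda:=I_{m+1}/I_m$ and $w:=R^2/(2y)$. We have
$\lambda'=1-\lambda^2-R^2\lambda/y$. Hence, at a zero of $L$,
\[
L'=2w^2\Big(\frac{\sinh w-w}{w^2}-\frac1{R^2}\Big),
\]
and the expression in parentheses is strictly decreasing in $y$.

Let $y_0:=\inf\{L<0\}$. It is positive because $L\to+\infty$ as $y\downarrow0$, and finite by
Part 2. Since $L(y_0)=0$ and $L'(y_0)\le0$, we have $L'<0$ at every later zero. Thus $L$ cannot
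return to zero once it is negative, and $L<0$ in $(y_0,+\infty)$. We conclude that
\[
\int_0^\infty dy\,y^{s/2}\Psi\le y_0^{s/2}\int_0^\infty\Psi<0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} L. Ambrosio, G. De Philippis, L. Martinazzi,
\emph{Gamma-convergence of nonlocal perimeter functionals},
Manuscripta Math. 134 (2011), 377--403.

\bibitem{Bruera} R. Bruera,
\emph{On the shape of minimizers for the periodic nonlocal perimeter in $\R^2$},
arXiv:2602.18215.

\bibitem{CCM} X. Cabr\'e, G. Csat\'o, A. Mas,
\emph{Existence and symmetry of periodic nonlocal-CMC surfaces via variational methods},
arXiv:2210.15590.

\bibitem{CFSW} X. Cabr\'e, M. M. Fall, J. Sol\`a-Morales, T. Weth,
\emph{Curves and surfaces with constant nonlocal mean curvature: meeting Alexandrov and
Delaunay}, J. Reine Angew. Math. 745 (2018), 253--280.

\bibitem{CFW2} X. Cabr\'e, M. M. Fall, T. Weth,
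\emph{Near-sphere lattices with constant nonlocal mean curvature},
Math. Ann. 370 (2018), 1513--1569.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, O. Savin,
\emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.

\bibitem{CG} M. C. Caputo, N. Guillen,
\emph{Regularity for non-local almost minimal boundaries and applications}, arXiv:1003.2470.

\bibitem{DDDV} J. D\'avila, M. del Pino, S. Dipierro, E. Valdinoci,
\emph{Nonlocal Delaunay surfaces}, Nonlinear Anal. 137 (2016), 357--380.

\bibitem{DVV} S. Dipierro, E. Valdinoci, R. Villa,
\emph{On non-local almost minimal sets and an application to the non-local Massari's problem},
arXiv:2411.07727.

\bibitem{Fall} M. M. Fall,
\emph{Regularity results for nonlocal equations and applications}, arXiv:1806.09139.

\bibitem{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot, M. Morini,
\emph{Isoperimetry and stability properties of balls with respect to nonlocal energies},
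Comm. Math. Phys. 336 (2015), 441--507.

\bibitem{FS} R. L. Frank, R. Seiringer,
\emph{Non-linear ground state representations and sharp Hardy inequalities},
J. Funct. Anal. 255 (2008), 3407--3430.

\bibitem{GR} I. S. Gradshteyn, I. M. Ryzhik,
\emph{Table of Integrals, Series, and Products}, Academic Press.

\bibitem{LP} R. S. Laugesen, M. C. Pugh,
\emph{Linear stability of steady states for thin film and Cahn--Hilliard type equations},
Arch. Ration. Mech. Anal. 154 (2000), 3--51.

\bibitem{PR} R. Pedrosa, M. Ritor\'e,
\emph{Isoperimetric domains in the Riemannian product of a circle with a simply connected
space form and applications to free boundary problems},
Indiana Univ. Math. J. 48 (1999), 1357--1394.

\bibitem{RV} M. Ritor\'e, E. Vernadakis,
\emph{Large isoperimetric regions in the product of a compact manifold with Euclidean space},
Adv. Math. 306 (2017), 958--972.

\bibitem{SV} O. Savin, E. Valdinoci,
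\emph{Regularity of nonlocal minimal cones in dimension 2},
Calc. Var. Partial Differential Equations 48 (2013), 33--39.

\bibitem{Seo1} J. Seo,
\emph{Sufficiently wide strips uniquely minimize the planar periodic fractional perimeter},
arXiv:2609.32588.

\bibitem{Seo2} J. Seo,
\emph{Large-volume fractional isoperimetry on products of closed manifolds and Euclidean
spaces}, arXiv:2610.08556.

\end{thebibliography}

\end{document}
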